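\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thrm}[prp]{Theorem}
\newtheorem{crll}[prp]{Corollary}
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cpb}[2]{\{\!|#1,#2|\!\}}
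\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{\textbf{Classification of Lagrangian multiforms of Darboux type\\ and origin of the classical r-matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generating Lagrangian multiforms for ultralocal integrable hierarchies have so far been built from a Lie algebra and a classical $r$-matrix chosen in advance, the closure relation being checked afterwards. We prove the converse. We keep only the Darboux kinetic term found by Caudrelier and Stoppato for the AKNS hierarchy, with any number $n$ of pairs of fields, and we allow the potentials to be arbitrary analytic functions. The Hessian of the first potential is assumed to be definite or free of three-wave resonances; for $n=1$ this is just the Legendre condition. The variational principle then has the following consequences. $(i)$ There is a Lie algebra of dimension at most $(n+1)^2$, and all the potentials are generated by one solution of the classical Yang-Baxter equation with values in it. $(ii)$ The hierarchy is equivalent to the flatness of a Lax form, whose multi-time Poisson bracket is the linear Sklyanin bracket. $(iii)$ On each absolutely simple factor carrying a pole, the formal generating variable is a local parameter on an algebraic curve of genus at most one, and the $r$-matrix is rational, trigonometric or elliptic. In the definite case the Lie algebra is a sum of such factors and of a centrally extended algebra of Euclidean motions.
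\end{abstract}

\section{Introduction}

Since the work of Sklyanin \cite{Skl} and Semenov-Tian-Shansky \cite{STS}, the Hamiltonian theory of integrable field theories has rested on two objects, a Lax pair and a classical $r$-matrix. The equation obeyed by the second one is well understood: for a simple Lie algebra, Belavin and Drinfeld \cite{BD1,BD2} showed that the nondegenerate solutions of the classical Yang-Baxter equation (CYBE) are rational, trigonometric or elliptic. It is much less clear why an integrable field theory should possess these objects. The theorem of Babelon and Viallet \cite{BV} produces an $r$-matrix, but it starts from a Lax matrix. The symmetry approach starts from commuting flows alone. It has led to complete lists for two-component systems \cite{MSY}, and to Jordan pairs for cubic Schr\"odinger systems with many components \cite{Svi}, the Lax pairs being supplied once the classification is done.

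Lobb and Nijhoff \cite{LN} proposed a variational definition of integrability. In $1+1$ dimensions, a hierarchy is described by a two-form $\Lag$ on the space of all its times. The equations of motion are $\delta d\Lag=0$, and the closure relation $d\Lag=0$ is required on their solutions, see \cite{SV,SNC}. These conditions are strongly overdetermined. It has been a guiding idea of the subject that they should select the integrable Lagrangians themselves, much as multidimensional consistency selects the lattice equations of Adler, Bobenko and Suris \cite{ABS}.

The two theories were brought together by Caudrelier and Stoppato \cite{CS1,CS2,CS3}. In \cite{CS3} they wrote a Lagrangian multiform for the whole Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy as a series in two variables. They found that coordinates introduced in \cite{FNR} are Darboux coordinates for all the times at once, and that the Lax form has the rational $r$-matrix structure with respect to the resulting multi-time Poisson bracket. With Vicedo \cite{CSV}, they then showed that the CYBE implies the closure relation for a large class of generating multiforms, which includes the Lagrangians of Zakharov and Mikhailov \cite{ZM}. Nijhoff, Zhang and Zhang \cite{NZZ} have recently constructed elliptic examples, for the Landau-Lifshitz and Krichever-Novikov hierarchies. In each of these works the Lie algebra and the $r$-matrix, or the Lax pair, belong to the input.

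Here we address the opposite implication. Suppose that one is given the kinetic term of \cite{CS3} and nothing else. Which potentials $H_{ij}$ does the variational principle allow? Must there be a Lie algebra, a Lax form and an $r$-matrix behind them? We treat $n$ pairs of fields and arbitrary analytic $H_{ij}$. We assume no symmetry, no polynomiality and no convergence of the generating series. The only hypothesis concerns the Hessian of $H_{12}$ at one point, which should be definite or non-resonant (Definition \ref{def:nondeg}). Under it we obtain the following results.
\begin{enumerate}
\item The closure relation forces the existence of a Lie algebra $\fg$ of functions on the target, free of rank at most $(n+1)^2$ over the ring of power series, such that
$$\sum_{i,j\ge1}H_{ij}\,z^{i-1}w^{j-1}=r^{ab}(z,w)\,Q_a(z)\,Q_b(w)\,.$$
Here $Q$ is the moment map of $\fg$ and $r$ is a skew-symmetric solution of the CYBE with a simple pole. Conversely, every such solution gives a multiform, provided its residue vanishes on the moment map (Theorem \ref{thm:main}).
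\item Every such hierarchy is equivalent to the zero curvature equations of a $\fg$-valued Lax form $W$. These are multiform Hamilton equations, and
$$\cpb{W_1(z)}{W_2(w)}=[W_1(z)+W_2(w),r_{12}(z,w)]$$
(Theorem \ref{thm:lax}). The $r$-matrix structure computed in \cite{CS3} is therefore a consequence of the closure relation.
\item On an absolutely simple factor of $\fg$ where $r$ has a pole, the formal series $r$ is the expansion of an algebraic object on a curve of genus $0$ or $1$, and it is rational, trigonometric or elliptic (Theorem \ref{thm:curve}).
\item In the definite case, $\fg$ is generically a sum of such factors and of a centrally extended algebra of Euclidean motions (Theorem \ref{thm:definite}). On the phase space of \cite{CS3}, where $n=1$, it is generically $\mathfrak{gl}_2$ or an oscillator algebra (Corollary \ref{cor:one}).
\end{enumerate}

The Lie algebra appears for a geometric reason. When its three generating variables come together, the closure relation forces the potential to define a metric on the target. When only two of them come together, it says that the flows move the fields along Killing vectors of that metric. These form a finite-dimensional space.

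The plan is the following. Section \ref{sec:setting} fixes the class of multiforms, and Section \ref{sec:potential} derives the general form of their potential. Section \ref{sec:r} contains the main theorem and the construction of the Lax form. Section \ref{sec:curve} deals with the spectral curve and the structure of the Lie algebra. Examples are given in Section \ref{sec:examples}, one of which shows that the hypothesis on $H_{12}$ cannot be reduced to nondegeneracy for all $n$. Section \ref{sec:concl} lists what remains open. The longer proofs are collected in Appendix \ref{app}.

\section{Lagrangian multiforms of Darboux type}\label{sec:setting}

Let $\F$ be $\R$ or $\C$, and let $M\subset\F^{2n}$ be an open ball (possibly the whole space) with a constant symplectic form $\omega$. We write $\cO(M)$ for the analytic functions on $M$. For a covector $\theta$, define $\theta^\sharp$ by $\omega(\theta^\sharp,\cdot)=\theta$, and put
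\begin{equation}
\Pi(\theta,\eta)=\omega(\theta^\sharp,\eta^\sharp)=\theta(\eta^\sharp)\,,\qquad X_F=(dF)^\sharp\,,\qquad \{F,G\}=\Pi(dF,dG)=X_G(F)\,.
\end{equation}
The phase space has coordinates $u_1\in M$ and $u_2,u_3,\ldots\in\F^{2n}$. We denote by $\Alg$ the algebra of analytic functions on it which depend on finitely many coordinates. The times are $x^1,x^2,\dots$, and we use the formal series
\begin{equation}
u(z)=\sum_{k\ge1}u_kz^{k-1}\,,\qquad D_z=\sum_{k\ge1}z^{k-1}\partial_k\,.
\end{equation}
Thus a point of the phase space is a formal arc in $M$. Analytic functions are evaluated on formal series by Taylor expansion. In particular, an identity in $\Alg[[z,w]]$ can be evaluated on an arc $u(\zeta)$ whose coefficients are themselves power series in $z,w$, as long as the constant term of $u_1$ lies in $M$.

Take arbitrary $H_{ij}=-H_{ji}\in\Alg$ and set $\Ham(z,w)=\sum_{i,j\ge1}H_{ij}z^{i-1}w^{j-1}$. We study the two-form $\Lag=\sum_{i<j}L_{ij}\,dx^i\wedge dx^j$ whose coefficients are generated in the same way by
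\begin{equation}\label{L}
\Lag(z,w)=\tfrac12\,\omega\big(u(w),D_zu(w)\big)-\tfrac12\,\omega\big(u(z),D_wu(z)\big)-\Ham(z,w)\,.
\end{equation}
For $n=1$ and $u_k=(f_k,e_k)$, the kinetic term is that of \cite{CS3} without the trivial time $x^0$. The symplectic multiform is $\Omega=\sum_k\omega_k\wedge dx^k$, where $\Omega(z)=\sum_k\omega_kz^{k-1}$ takes the value $\omega(\xi u(z),\eta u(z))$ on two vector fields $\xi,\eta$.

The generating series of $d\Lag$ is $\cY-\sum_{\rm cyc}D_{z_1}\Ham(z_2,z_3)$, where
\begin{equation}\label{Y}
\cY=\sum_{\rm cyc}\omega\big(D_{z_1}u(z_3),D_{z_2}u(z_3)\big)\,.
\end{equation}
In $\delta d\Lag=0$, the coefficients of the $\delta(\partial_ku_l)$ give the multiform Hamilton equations
\begin{equation}\label{Hamilton}
\delta\Ham(z,w)=\omega\big(D_wu(z),\delta u(z)\big)-\omega\big(D_zu(w),\delta u(w)\big)\,.
\end{equation}
The coefficients of the $\delta u_l$ vanish as a consequence of \eqref{Hamilton}, because mixed derivatives agree. Equation \eqref{Hamilton} also gives $\sum_{\rm cyc}D_{z_1}\Ham(z_2,z_3)=2\cY$, so that $d\Lag=-\cY$ on solutions, and
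\begin{equation}\label{Y2}
\cY=D_{z_3}\Ham(z_1,z_2)+\omega\big(D_{z_1}u(z_3),D_{z_2}u(z_3)\big)\,.
\end{equation}

\begin{dfn}\label{def:multi}
We call $\Lag$ a \emph{Lagrangian multiform of Darboux type} if there are vector fields $\partial_k$ on the phase space, with components in $\Alg$, for which \eqref{Hamilton} holds identically, and if they satisfy the closure relation $\cY=0$.
\end{dfn}

The first condition says that the equations of motion can be solved for the velocities without imposing constraints on the $u_k$.

\begin{lmm}\label{lem:commute}
The vector fields $\partial_k$ are determined by $\Ham$, and they commute.
\end{lmm}
\begin{proof}
On the variation $\delta u(\zeta)=(\zeta-w)b$, with $b\in\F^{2n}$, the right-hand side of \eqref{Hamilton} is $(z-w)\,\omega(D_wu(z),b)$. This proves the first claim. Applying $\delta$ to \eqref{Hamilton} shows that the Lie derivative of $\omega_i$ along $\partial_j$ is symmetric in $i,j$. Cartan's formula then gives
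$$\delta\cY=-\sum_{\rm cyc}\omega\big([D_{z_1},D_{z_2}]u(z_3),\delta u(z_3)\big)\,.$$
Evaluating this on $\delta u(\zeta)=(\zeta-z_1)(\zeta-z_2)b$ yields $[D_{z_1},D_{z_2}]=0$.
\end{proof}

By \eqref{Hamilton}, $H_{12}$ depends on $u_1,u_2$ only. Let $g_0$ be its Hessian with respect to $u_2$, and define $J_0\in\mathfrak{sp}(2n)$ by $J_0a=g_0(a,\cdot)^\sharp$.

\begin{dfn}\label{def:nondeg}
The multiform is \emph{nondegenerate} if $g_0$ is nondegenerate at some point. It is \emph{non-resonant} if, at some point, no three eigenvalues of $J_0$ (repetitions allowed) add up to zero. It is \emph{definite} if $\F=\R$ and $g_0$ is positive or negative definite at some point.
\end{dfn}

Nondegeneracy is the Legendre condition, which allows one to trade $u_2$ for $\partial_1u_1$. It follows from either of the other two conditions. If $J_0^2$ is a non-zero scalar, as for systems of Schr\"odinger type, the multiform is non-resonant. In particular, \emph{for $n=1$ every nondegenerate multiform is non-resonant}.

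\section{The form of the potential}\label{sec:potential}

The coefficients $H_{ij}$ were introduced as unrelated functions. The first step is to see that their generating series depends on the arc through two of its points only. Put
\begin{equation}
\eps=w-z\,,\qquad p=\frac{u(z)+u(w)}{2}\,,\qquad v=\frac{u(w)-u(z)}{w-z}\,.
\end{equation}
Both $p$ and $v$ are power series in $z,w$, with constant terms $u_1$ and $u_2$.

\begin{prp}\label{prp:twopoint}
Equation \eqref{Hamilton} can be solved for the vector fields if and only if
\begin{equation}\label{Phi}
\Ham(z,w)=\eps\,\Phi(z,w;p,v)
\end{equation}
for some $\Phi\in\cO(M\times\F^{2n})[[z,w]]$ which is symmetric in $z,w$. In that case $\Phi(0,0;u_1,u_2)=H_{12}$ and
\begin{equation}\label{flow}
D_wu(z)=\big(-\Phi_v+\tfrac12\eps\,\Phi_p\big)^\sharp\,.
\end{equation}
\end{prp}
\begin{proof}
Division by $(\zeta-z)(\zeta-w)$ gives
\begin{equation}\label{division}
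u(\zeta)=p+\Big(\zeta-\frac{z+w}{2}\Big)v+(\zeta-z)(\zeta-w)\,\sigma(\zeta)
\end{equation}
with $\sigma$ a power series in $z,w,\zeta$. Multiply the last term by $t\in[0,1]$. The variation along this path vanishes at $\zeta=z$ and at $\zeta=w$, so $\Ham(z,w)$ is constant on the path by \eqref{Hamilton}. Its value at $t=0$ is a series in $z,w$ whose coefficients are analytic functions of $(p,v)$. This series is skew in $z,w$, so it has the form \eqref{Phi}. Conversely, \eqref{Phi} gives
$$\delta\Ham=\Phi_v\cdot\big(\delta u(w)-\delta u(z)\big)+\tfrac12\eps\,\Phi_p\cdot\big(\delta u(z)+\delta u(w)\big)\,,$$
which is \eqref{Hamilton} with \eqref{flow}.
\end{proof}

At this stage $\Phi$ is arbitrary. To describe the effect of the closure relation, set
\begin{equation}
\Lambda(z;y,v)=\Phi(z,z;y,v)\,,\qquad g=\Lambda_{vv}\,,\qquad Ja=g(a,\cdot)^\sharp\,.
\end{equation}
At $z=0$, the tensors $g$ and $J$ reduce to $g_0$ and $J_0$.

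\begin{dfn}
A nondegenerate multiform is \emph{metric} if $g$ does not depend on $v$.
\end{dfn}

\begin{prp}\label{prp:metric}
A Lagrangian multiform of Darboux type which is non-resonant or definite is metric.
\end{prp}
The proof can be found in Appendix \ref{app:metric}. For a metric multiform we shrink $M$, once and for all, to a ball on which $g_0$ is nondegenerate. Then $g(z;y)$ is a formal family of (pseudo-Riemannian or holomorphic) metrics on $M$.

\section{Classical r-matrix structure}\label{sec:r}

\subsection{The Lie algebra and the classical Yang-Baxter equation}

Let $R=\F[[z]]$ and $K=\F((z))$. To a metric multiform we attach the Lie algebra over $R$
\begin{equation}\label{g}
\fg=\big\{F\in\cO(M)[[z]]\ :\ X_F\text{ is a Killing vector field of }g\big\}\,,
\end{equation}
whose bracket is the Poisson bracket. It contains the constants. We write $\fg_K=\fg\otimes_RK$.

We need some notation for an arbitrary Lie subalgebra of $\cO(M)[[z]]$ with a finite $R$-basis $F_a(z;y)$. We write $T_a$ for $F_a$ viewed as an element of the abstract Lie algebra, and we set
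\begin{equation}
Q_a(z)=F_a(z;u(z))\in\Alg[[z]]\,.
\end{equation}
Repeated indices are summed. By an \emph{$r$-matrix} we mean an expression
\begin{equation}
r(z,w)=r^{ab}(z,w)\,T_a\otimes T_b\,,\qquad r^{ab}(z,w)=\frac{\rho^{ab}(z,w)}{w-z}\,,\qquad \rho^{ab}(z,w)=\rho^{ba}(w,z)\in\F[[z,w]]\,,
\end{equation}
which satisfies
\begin{equation}\label{CYBE}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0\,,\qquad r_{ij}=r_{ij}(z_i,z_j)\,.
\end{equation}
The structure constants may depend on the parameter, and in the $i$-th tensor factor they are taken at $z_i$. We call $C(z)=\rho^{ab}(z,z)\,T_a\otimes T_b$ the \emph{residue} of $r$. The following is our main result.

\begin{thrm}[Classification by $r$-matrices]\label{thm:main}
Let $\Lag$ be a Lagrangian multiform of Darboux type which is non-resonant, or definite, or more generally metric.
\begin{enumerate}
\item The Lie algebra \eqref{g} is free over $R$, of rank at most $(n+1)^2$.
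\item There is a unique $r$-matrix with values in $\fg$ such that
\begin{equation}\label{HrQQ}
\Ham(z,w)=r^{ab}(z,w)\,Q_a(z)\,Q_b(w)\,.
\end{equation}
\item Its residue is $\fg$-invariant and satisfies
\begin{equation}\label{residue}
C^{ab}F_aF_b=0\,,\qquad C^{ab}\,dF_a\otimes dF_b=-g\,.
\end{equation}
In particular, the vector fields $X_{F_a}$ span every tangent space of $M$, even at $z=0$.
\end{enumerate}
Conversely, take a Lie subalgebra of $\cO(M)[[z]]$ which is free of finite rank over $R$, and an $r$-matrix with values in it such that $C^{ab}F_aF_b=0$. Then \eqref{HrQQ} defines a Lagrangian multiform of Darboux type. It is metric if $C^{ab}\,dF_a\otimes dF_b$ is nondegenerate at $z=0$.
\end{thrm}
The proof is given in Appendix \ref{app:main}.

\begin{remark}
The last statement of part 3 says that $M$ is locally a coadjoint orbit. The first relation in \eqref{residue} generalises the normalisation $\operatorname{Tr}Q(\lambda)^2=-2$ of the AKNS hierarchy. Both appear here as consequences of the closure relation.
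\end{remark}

\subsection{The Lax form and its multi-time Poisson bracket}

\begin{dfn}
The Lax form of a metric multiform is $W(z)=\sum_{k\ge1}W^{(k)}(z)\,dx^k$, where
\begin{equation}\label{W}
\sum_{k\ge1}W^{(k)}(z)\,w^{k-1}=r^{ab}(z,w)\,Q_b(w)\,T_a
\end{equation}
and $(w-z)^{-1}$ is expanded in non-negative powers of $w$.
\end{dfn}
Each $W^{(k)}$ is a $\fg_K$-valued function of $u_1,\dots,u_k$, with a pole of order at most $k$ at $z=0$.

We use the conventions of \cite{CS2,CS3}. A horizontal one-form $A$ is Hamiltonian if $\xi_A\lrcorner\,\Omega=\delta A$ for some vertical vector field $\xi_A$. The multi-time Poisson bracket of two such forms is $\cpb{A}{B}=-\xi_A\lrcorner\,\delta B$, and $\cpb{H}{A}=\xi_A(H)$ for a function $H$.

\begin{thrm}\label{thm:lax}
For every metric multiform the following statements hold.
\begin{enumerate}
\item A field $u(x)$ solves the multiform Euler-Lagrange equations if and only if
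\begin{equation}\label{ZC}
\partial_jW^{(k)}-\partial_kW^{(j)}=[W^{(j)},W^{(k)}]\qquad\text{for all }j,k\ge1\,.
\end{equation}
\item The Lax form is Hamiltonian, and
\begin{equation}
\cpb{W_1(z_1)}{W_2(z_2)}=[W_1(z_1)+W_2(z_2),r_{12}(z_1,z_2)]\,.
\end{equation}
\item One has $\cpb{H_{jk}}{W}=[W^{(j)},W^{(k)}]$. Hence \eqref{ZC} is the multiform Hamilton equation $dW=\sum_{j<k}\cpb{H_{jk}}{W}\,dx^j\wedge dx^k$.
\end{enumerate}
\end{thrm}
\begin{proof}
Let $V(w)$ be the series \eqref{W} at $z=z_1$. Let $\langle\,\cdot\,\rangle$ denote the substitution of $Q_b(z_2)$ for $T_b$ in the second tensor factor and of $Q_b(z_3)$ for $T_b$ in the third. By \eqref{Hamilton} and \eqref{HrQQ}, the flows are $D_wu(z)=r^{ab}(z,w)Q_b(w)X_{F_a}$. Along them,
$$\langle[r_{12},r_{13}]\rangle=[V(z_2),V(z_3)]\,,\quad \langle[r_{12},r_{23}]\rangle=D_{z_3}V(z_2)\,,\quad\langle[r_{13},r_{23}]\rangle=-D_{z_2}V(z_3)\,,$$
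so \eqref{CYBE} gives \eqref{ZC}.

Conversely, let $u(x)$ satisfy \eqref{ZC}. Let $E(w;z)$ be the difference between the actual derivative $D_wu(z)$ and the value prescribed by the flows. Subtracting the identity just proved and clearing denominators, we obtain
$$(z_2-z_1)\,\rho^{ab}(z_1,z_3)\,dF_b\big(E(z_2;z_3)\big)=(z_3-z_1)\,\rho^{ab}(z_1,z_2)\,dF_b\big(E(z_3;z_2)\big)\,.$$
This is an identity of power series, and setting $z_1=z_3$ gives $C^{ab}(z_3)\,dF_b(E(z_2;z_3))=0$. By \eqref{residue}, $g(E,\cdot)=0$, so $E=0$. This proves 1.

For $F\in\cO(M)[[w]]$, let $\widehat F$ be the one-form whose $dx^k$ component is the coefficient of $w^{k-1}$ in $F(w;u(w))$. It is Hamiltonian, with vector field $\xi$ given by $\xi u(w)=X_F(w;u(w))$. It follows that $\cpb{\widehat F}{\widehat G}=\widehat{\{F,G\}}$. Now $W_1$ and $W_2$ are obtained by applying $F\mapsto\widehat F$ to the third factor of $r_{13}$ and $r_{23}$. Applying this map to the third factor of \eqref{CYBE} gives 2. Finally, the same vector field gives
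$$\xi_{W(z_1)}\Ham(z_2,z_3)=\langle[r_{23},r_{12}]+[r_{23},r_{13}]\rangle=\langle[r_{12},r_{13}]\rangle=[V(z_2),V(z_3)]\,,$$
which is 3.
\end{proof}

\subsection{Several families of times}

The multiforms of \cite{CSV} carry one family of times for each point of a finite set $S$. This is how they accommodate hyperbolic systems. In our setting, take for each $s\in S$ a ball $(M^s,\omega^s)$, an arc $u^s(z)$ and a series of derivatives $D^s_z$, and put
\begin{equation}
\Lag^{st}(z,w)=\tfrac12\,\omega^t\big(u^t(w),D^s_zu^t(w)\big)-\tfrac12\,\omega^s\big(u^s(z),D^t_wu^s(z)\big)-\Ham^{st}(z,w)\,.
\end{equation}
The coefficients of $\Ham^{st}(z,w)=-\Ham^{ts}(w,z)$ may depend on all the arcs. Equations \eqref{Y}--\eqref{Y2} and Definition \ref{def:multi} carry over, with a label attached to each formal variable. By \eqref{Hamilton}, each $\Lag^{ss}$ involves $u^s$ only, and it is a multiform in the previous sense.

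\begin{crll}\label{cor:several}
Suppose that every $\Lag^{ss}$ is metric, with Lie algebra $\fg^s$. Then $\Ham^{st}$ has the form \eqref{HrQQ} for a tensor $r^{st}(z,w)$ with values in $\fg^s\otimes\fg^t$, which is a power series when $s\neq t$. These tensors satisfy \eqref{CYBE} for every triple of labels.
\end{crll}
The proof is at the end of Appendix \ref{app:main}.

\section{The spectral curve and the structure of the Lie algebra}\label{sec:curve}

\subsection{Rational, trigonometric and elliptic multiforms}

So far $z$ has only served to label the times. We now show that it is a spectral parameter in the usual sense. In this subsection $K=\C((z))$, and real Lie algebras are complexified. A Lie algebra over $K$ is absolutely simple if it remains simple over the algebraic closure of $K$.

\begin{thrm}\label{thm:curve}
Let $\Lag$ be metric, and let $\pi:\fg_K\to\fa$ be a surjective homomorphism onto an absolutely simple Lie algebra over $K$, with $(\pi\otimes\pi)C\ne0$. Put $\bar r=(\pi\otimes\pi)r$.
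\begin{enumerate}
\item There are a smooth projective curve $\Sigma$ of genus $0$ or $1$, a point $\infty\in\Sigma$ whose completed local field is $K$, and a Lie algebra $\fa_\Sigma$ over $\C(\Sigma)$ with $\fa_\Sigma\otimes_{\C(\Sigma)}K=\fa$, such that $\bar r$ is the expansion of a rational section of $\fa_\Sigma\boxtimes\fa_\Sigma$ on $\Sigma\times\Sigma$.
\item Near a generic point of the diagonal, $\bar r$ is equivalent, by a change of coordinate and a holomorphic gauge transformation, to a rational, trigonometric or elliptic $r$-matrix.
\item Suppose that $\fg_K=\fa\oplus K\cdot1$. Then
\begin{equation}\label{split}
r(z,w)=\bar r(z,w)+A(z,w)\otimes1-1\otimes A(w,z)+\tau(z,w)\,1\otimes1\,,
\end{equation}
where $\tau$ is a scalar and $A(z,w)=\sum_kA_k(z)w^k$. The $A_k$ are commuting elements of $\fa_\Sigma$ with $[A_k(z)\otimes1+1\otimes A_k(w),\bar r(z,w)]=0$. All the Lax matrices $\pi(W^{(k)})$ take values in $\fa_\Sigma$.
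\end{enumerate}
\end{thrm}
The proof is given in Appendix \ref{app:curve}. In \eqref{split}, the term $\tau$ adds constants to the $H_{ij}$, and $A$ adds symmetries of $\bar r$ to the flows.

\begin{remark}
For a formal $r$-matrix with values in a fixed simple Lie algebra, whose residue does not degenerate at $z=0$, parts 1 and 2 are due to Abedin \cite{Abe}, who builds on work of Ostapenko \cite{Ost}. Our proof follows their method. We include it because $\fg$ may be a contraction at $z=0$, as it is for the AKNS hierarchy.
\end{remark}

\subsection{Definite multiforms and one pair of fields}

We return to $\F=\R$ or $\C$. Fix $y_0\in M$ and set
\begin{equation}
Z=C^{ab}F_b(z;y_0)\,T_a\,,\qquad \fh=\{F\in\fg_K:dF(y_0)=0\}\,,\qquad\fm=[Z,\fg_K]\,.
\end{equation}
It is shown in Appendix \ref{app:main} that an element of $\fg$ is determined by its $2$-jet at $y_0$, that the $2$-jet of $Z$ is $(0,0,g)$, and that the linear part of $X_F$ commutes with $J$ for $F\in\fh$. Hence $\ad Z$ vanishes on $\fh$. On $\fg_K/\fh\cong K^{2n}$ it acts as the invertible operator $J$. Since $C$ is $Z$-invariant, we obtain
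\begin{equation}\label{hm}
\fg_K=\fh\oplus\fm\,,\qquad[\fh,\fm]\subset\fm\,,\qquad C=C_\fh+C_\fm\in(\fh\otimes\fh)\oplus(\fm\otimes\fm)\,.
\end{equation}
By \eqref{residue}, the map $F\mapsto dF(y_0)$ identifies $C_\fm$ with $-g$.

\begin{thrm}\label{thm:definite}
For a definite multiform,
\begin{equation}
\fg_K=\fa_1\oplus\dots\oplus\fa_s\oplus\fg_0
\end{equation}
as Lie algebras over $K=\R((z))$. Each $\fa_j$ is absolutely simple and satisfies the hypothesis of Theorem \ref{thm:curve}. The last summand is $\fg_0=\fh_0\oplus\fm_0$, with $\fh_0\subset\fh$, $\fm_0\subset\fm$ and $[\fm_0,\fm_0]\subset K\cdot1$. Thus $\fg_0/K$ is an algebra of Euclidean motions containing all the translations.
\end{thrm}
The proof is in Appendix \ref{app:definite}. For the phase space of \cite{CS3}, no definiteness is needed.

\begin{crll}\label{cor:one}
Let $n=1$ and $\F=\C$. For every nondegenerate Lagrangian multiform of Darboux type, one of the following holds.
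\begin{enumerate}
\item $\fg_K\cong\mathfrak{gl}_2(K)$, and the multiform is given by \eqref{HrQQ} and \eqref{split}, where $\bar r$ is a rational, trigonometric or elliptic $r$-matrix for $\mathfrak{sl}_2$ in the sense of Theorem \ref{thm:curve}.
\item $\fg_K$ is a form of the four-dimensional oscillator algebra, so that the Lax form takes values in a solvable Lie algebra.
\end{enumerate}
\end{crll}
\begin{proof}
The multiform is non-resonant, so $\dim\fg_K\le4$. Hence $\fh$ has the basis $1,Z$, and $\dim\fm=2$. Since $J$ is traceless, $[\fm,\fm]$ commutes with $Z$ and so lies in $\fh$. If it consists of constants, we are in the second case. Otherwise $\fg_K/K$ is a form of $\mathfrak{sl}_2$. Every such form over $\C((z))$ is split, and central extensions of $\mathfrak{sl}_2$ are trivial. The residue has a non-zero image in $\fg_K/K$ by \eqref{residue}, so Theorem \ref{thm:curve} applies.
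\end{proof}

\section{Recovering known hierarchies, and a resonant example}\label{sec:examples}

\paragraph{The AKNS hierarchy.} Take $M=\C^2$ with coordinates $(f,e)$ and $\omega=df\wedge de$. Put
\begin{equation}
N=ef\,,\qquad E_+=e\sqrt{2i-z^2N}\,,\qquad E_-=f\sqrt{2i-z^2N}\,.
\end{equation}
With $z=1/\lambda$, the matrix $Q(\lambda)$ of \cite{CS3} has the entries $a=z^2N-i$, $b=zE_+$ and $c=zE_-$, evaluated on $u(z)$. Remove from the potential of \cite{CS3} the terms involving $x^0$, and divide by $z^2w^2$ to match our indexing. The result is \eqref{HrQQ} with
\begin{equation}
r(z,w)=\frac{E_+\otimes E_-+E_-\otimes E_++2zw\,N\otimes N-2i\,(N\otimes1+1\otimes N)}{w-z}\,,
\end{equation}
and its first coefficient is $H_{12}=-2ie_2f_2-e_1^2f_1^2$. The Lie algebra $\fg$ has the basis $1,N,E_\pm$, with
\begin{equation}
\{N,E_\pm\}=\pm E_\pm\,,\qquad\{E_+,E_-\}=2z^2N-2i\,.
\end{equation}
It is $\mathfrak{gl}_2$ over $K$, and it contracts to the oscillator algebra at $z=0$. The bound $(n+1)^2$ is attained. The metric $g_0$ is flat, so the simple Lie algebra behind the nonlinear Schr\"odinger equation only appears in the metric at order $z^2$. Our sign convention for $r$ is opposite to that of \cite{CS3}.

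\paragraph{All three types occur.} Let $r_0$ be a rational, trigonometric or elliptic $r$-matrix of a complex simple Lie algebra, with singular part $\gamma/(w-z)$, where $\gamma$ is the Casimir tensor. Let $M$ be a Darboux chart on a non-zero semisimple coadjoint orbit, and let $F_a$ be the linear coordinates. The function $\gamma^{ab}F_aF_b$ is a constant $\gamma_0$. The tensor
\begin{equation}
r=r_0-\frac{\gamma_0}{w-z}\,1\otimes1
\end{equation}
then satisfies the conditions in the converse part of Theorem \ref{thm:main}. The multiform is metric, because the Killing form is nondegenerate on the tangent spaces of a semisimple orbit. These are multiforms of the kind constructed in \cite{CSV} and, for the elliptic $r$-matrix of $\mathfrak{sl}_2$, in \cite{NZZ}. For $r_0=\gamma/(w-z)$ and an orbit of a compact group, the same formula gives a definite multiform.

\paragraph{A hypothesis beyond nondegeneracy is needed.} Let $n=3$, and write $v=(\alpha,\beta)$ in a Darboux basis. Choose non-zero numbers $\kappa_i$ with $\kappa_1+\kappa_2+\kappa_3=0$, and put
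\begin{equation}
\Phi=\kappa_1\alpha_1\beta_1+\kappa_2\alpha_2\beta_2+\kappa_3\alpha_3\beta_3+\alpha_1\alpha_2\alpha_3\,.
\end{equation}
The divided differences of an arc at three points have the form $v_{ij}=v_*+(z_i+z_j)a$. The curve $\chi(t)=\Phi_v(v_*+ta)$ is quadratic in $t$, so by \eqref{flow} the series $\cY$ is a multiple of $\Pi(\chi''(0),\chi'(0))$. The cubic term depends on the $\alpha_i$ only, so it pairs to zero with itself. Its pairing with the quadratic term is proportional to $\kappa_1+\kappa_2+\kappa_3$. Hence $\cY=0$. This multiform is nondegenerate, resonant and indefinite, and it is not metric. As a function of $u(z)$ and $u(w)$, its potential has a double pole at $z=w$.

\section{Conclusions and perspectives}\label{sec:concl}

For the kinetic term of \cite{CS3}, and under a pointwise condition on $H_{12}$, the multiform variational principle is equivalent to the classical Yang-Baxter equation in a Lie algebra of finite rank. The Lie algebra, the coadjoint orbit, the Lax form and the spectral curve can all be read off from the Lagrangian. This also explains why one $r$-matrix governs the Poisson brackets attached to all the times: it is the potential of the multiform.

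Several questions are not settled here. We have described the blocks of $r$ on simple factors with a pole, but we have not listed the regular blocks which couple different factors, nor the solutions in solvable algebras. For resonant indefinite multiforms, higher poles occur, and we do not know whether a Lie algebra of finite rank always exists. Degenerate Hessians, such as the one on the nilpotent orbit that underlies the Krichever-Novikov hierarchy \cite{NZZ}, are also outside our theorems. Finally, the kinetic term is an assumption. It would be valuable to have a similar result for non-ultralocal kinetic terms, where one expects non-skew-symmetric $r$-matrices.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Proposition \ref{prp:metric}}\label{app:metric}

Write $c=\Lambda_{vvv}$ and $q=\Lambda_{vvvv}$. These are symmetric multilinear forms, and $c(a,b)$ will denote the covector $c(a,b,\cdot)$. We have to show that $c=0$. By analyticity it is enough to do so for $(y,v)$ in the open set where the hypothesis holds.

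\emph{An identity for $c$.} Evaluate $\cY=0$ on the arc $u(\zeta)=y+(\zeta-z)v+(\zeta-z)^2a$, at the points $z_i=z+s_i$. For the pair $(z_i,z_j)$, the arguments of $\Phi$ are
$$p_{ij}=y+\tfrac12(s_i+s_j)v+\tfrac12(s_i^2+s_j^2)a\,,\qquad v_{ij}=v+(s_i+s_j)a\,.$$
Insert \eqref{flow} and expand in the $s_i$. The part of degree $m$ in $s$ is a polynomial in $a$ of degree at most $m$. Its terms of degree exactly $m$ come only from the dependence of $\Phi_v$ on $v_{ij}$. Put $\chi(t)=\Lambda_v(z;y,v+ta)$ and $t_1=s_2+s_3$, $t_2=s_3+s_1$, $t_3=s_1+s_2$. Collecting these top terms for all $m$, we get
$$\Pi\big(\chi(t_3),\chi(t_2)\big)+\Pi\big(\chi(t_1),\chi(t_3)\big)+\Pi\big(\chi(t_2),\chi(t_1)\big)=0\,.$$
The coefficient of $t_1t_2^2$ gives $\Pi(\chi''(0),\chi'(0))=0$, that is,
\begin{equation}\label{cubic}
c(a,a,Ja)=0\qquad\text{for all }y,v,a\,.
\end{equation}

\emph{The non-resonant case.} The linear operator on cubic forms which sends $c$ to $a\mapsto3c(a,a,Ja)$ has as eigenvalues the sums of three eigenvalues of $J$. It is invertible at $z=0$, hence over $R$. So $c=0$.

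\emph{The definite case.} Differentiating \eqref{cubic} with respect to $v$ in the direction $b$ gives
$$q(a,a,Ja,b)+\Pi\big(c(a,a),c(a,b)\big)=0\,.$$
We polarise in $a$. If $Ja_k=\kappa_ka_k$ for $k=1,2,3$, then for any $a_4$,
\begin{equation}\label{quartic}
(\kappa_1+\kappa_2+\kappa_3)\,q(a_1,a_2,a_3,a_4)+\sum_{{\rm cyc}(1,2,3)}\Pi\big(c(a_1,a_2),c(a_3,a_4)\big)=0\,.
\end{equation}

Fix $(y,v)$ and extend scalars to a real closure $\mathbb K$ of $\R((z))$. The form $g$ is definite over $\mathbb K$, and $J$ is invertible and $g$-skew. So $\mathbb K[i]^{2n}$ is the sum of eigenspaces $V_\alpha$ on which $J=i\alpha$, with $\alpha\in\mathbb K\setminus\{0\}$ and $\overline{V_\alpha}=V_{-\alpha}$. By \eqref{cubic}, $c$ vanishes on a triple of eigenspaces unless the three frequencies add up to zero.

Suppose that $c\neq0$, and let $\alpha>0$ be the largest absolute value of a frequency occurring in a non-zero component of $c$. After conjugating that component if necessary, we find $a\in V_\alpha$ and $b\in V_\beta$, with $\alpha>\beta>0$, such that $\theta=c(a,\bar b)\ne0$. The maximality of $\alpha$ gives $c(a,b)=0$. Since zero is not a frequency, $c(a,\bar a)=c(b,\bar b)=0$. Put $q_0=q(a,\bar a,b,\bar b)$, and apply \eqref{quartic} to $(a,b,\bar b,\bar a)$ and to $(b,a,\bar a,\bar b)$:
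$$i\alpha q_0+\Pi(\theta,\bar\theta)=0\,,\qquad i\beta q_0-\Pi(\theta,\bar\theta)=0\,.$$
As $\alpha+\beta\ne0$, it follows that $\Pi(\theta,\bar\theta)=0$. On the other hand $\theta=g(m,\cdot)$ for some non-zero $m\in V_{\alpha-\beta}$, and therefore
$$\Pi(\theta,\bar\theta)=g(m,J\bar m)=-i(\alpha-\beta)\,g(m,\bar m)\ne0\,.$$
This contradiction shows that $c=0$. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:several}}\label{app:main}

The first lemma allows us to treat the values of an arc at different formal points as independent variables.

\begin{lmm}\label{lem:inj}
The map $\cO(M^m)[[z_1,\dots,z_m]]\to\Alg[[z_1,\dots,z_m]]$ given by the substitution $y_i=u(z_i)$ is injective.
\end{lmm}
\begin{proof}
Let $F$ be in the kernel. On the arc $u(\zeta)=y+\sum_it_i\prod_{j\ne i}(\zeta-z_j)$, with $t_i\in\F^{2n}$ small, we have $u(z_i)=y+t_i\prod_{j\ne i}(z_i-z_j)$. Differentiating at $t=0$ shows that every Taylor coefficient of $F$ at $(y,\dots,y)$ is annihilated by a non-zero polynomial in the $z_i$. So these coefficients vanish, and $F=0$ by analyticity.
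\end{proof}

We work in the ring $\mathcal B=\cO(M\times\F^{2n})[[z,w]][1/\eps]$, with variables $(p,v)$. In it we set
$$y=p-\tfrac12\eps v\,,\qquad y'=p+\tfrac12\eps v\,,\qquad\partial_y=\tfrac12\partial_p-\eps^{-1}\partial_v\,.$$
Thus $y$ and $y'$ stand for $u(z)$ and $u(w)$, and the components of $\partial_y$ are commuting derivations which differentiate in $y$ at fixed $y'$. By Lemma \ref{lem:inj}, $\cO(M\times M)[[z,w]]$ embeds in $\mathcal B$, compatibly with $\partial_y$. With $h=\eps\Phi$, equation \eqref{flow} reads
$$D_wu(z)=X:=(\partial_yh)^\sharp\,.$$

\emph{Step 1: the Killing equation.} In \eqref{Y2} put $z_3=w$, divide by $z_2-z_1$, and set $z_1=z_2=z$. With $Y=D_zu(w)$, the closure relation gives
\begin{equation}\label{coalesce}
\Lambda_y\cdot X+\Lambda_v\cdot\partial_zX+\omega(Y,\partial_zY)=0\,.
\end{equation}
Here the derivatives of $\Lambda$ are evaluated at $(z;u(z),\partial_zu(z))$, and $\partial_z$ is the derivative of series in $\Alg[[z,w]]$.

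Evaluate \eqref{coalesce} on the arc \eqref{division} with $\sigma$ equal to a constant vector $b$. On this arc
$$\partial_zu(z)=v-\eps b\,,\qquad\partial_zp=\tfrac12(v-\eps b)\,,\qquad\partial_zv=b\,.$$
The vectors $X$ and $Y$ are functions of $(z,w;p,v)$, so they do not depend on $b$. By the chain rule, $\partial_zX$ and $\partial_zY$ are affine in $b$, and the linear part of $\partial_zX$ is $-\eps\,(b\cdot\partial_y)X$. Since the multiform is metric, $\Lambda$ is a quadratic polynomial in its last argument, with Hessian $g(z;y)$. The part of \eqref{coalesce} which is quadratic in $b$, divided by $\eps^2/2$, is therefore
\begin{equation}\label{Killing}
(X\cdot\partial_yg)(b,b)+2g\big(b,(b\cdot\partial_y)X\big)=0\,.
\end{equation}
This is the Killing equation for $X$, as an identity in $\mathcal B$.

\emph{Step 2: the pole is simple.} The Killing equation implies that the second covariant derivatives of $X$ are given by the curvature tensor contracted with $X$ (see e.g.\ \cite{Kos}). This classical identity is obtained by differentiating \eqref{Killing} and permuting indices, so it is valid in $\mathcal B$. Consequently the $2$-jet $j(h)=(h,\partial_yh,\partial_y^2h)$ satisfies a linear system
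\begin{equation}\label{transport}
\partial_{y^k}\,j(h)=\Theta_k(z;y)\,j(h)\,,
\end{equation}
where the matrices $\Theta_k$ have entries in $\cO(M)[[z]]$ and depend only on $g$ and $\omega$. Let $U(z;y,y')$ be the transport matrix of \eqref{transport} along the segment from $y'$ to $y$. Order by order in $z$, it solves linear ordinary differential equations with analytic coefficients. So its entries lie in $\cO(M\times M)[[z]]$.

We have $\partial_yh=-\Phi_v+\frac12\eps\Phi_p$ and $\eps\,\partial_y^2h=\Phi_{vv}+O(\eps)$. Hence $\eps j(h)$ is a power series in $z,w$. Let $j_0(z,w;y')$ be its value at $(p,v)=(y',0)$. Its entries lie in $\cO(M)[[z,w]]$, and
\begin{equation}\label{jet}
j_0(z,z;y')=\big(0,0,g(z;y')\big)\,.
\end{equation}
Now restrict $\eps j(h)$ to the path $t\mapsto(y'-\frac12\eps tv,\,tv)$, $t\in[0,1]$. Along it $d/dt=(y-y')\cdot\partial_y$, with $y-y'=-\eps v$. So the restriction solves the transport equation along the segment. The right-hand side of that equation carries a factor $\eps$, so its solution is unique order by order in $z,w$. We conclude that $\eps j(h)=U(z;y,y')\,j_0(z,w;y')$. In particular
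$$\rho:=\eps h\in\cO(M\times M)[[z,w]]\,.$$
By Lemma \ref{lem:inj}, $\rho(z,w;\cdot\,,y')$ generates a Killing field of $g(z;\cdot)$ on all of $M$, for every $y'\in M$. By the same lemma and the skew-symmetry of $\Ham$, we have $\rho(z,w;y,y')=\rho(w,z;y',y)$.

\emph{Step 3: the Lie algebra.} The $2$-jet of any $F\in\fg$ also satisfies \eqref{transport}, so $F$ is determined by its $2$-jet at one point $y_0$. Thus $\fg$ is a submodule of a free $R$-module of finite rank, and it is free of some rank $d$.

If $dF(y_0)=0$, the linear part of $X_F$ at $y_0$ preserves both $\omega$ and $g$, so it commutes with $J$. Over the algebraic closure of $K$, the generalised eigenspaces of the invertible operator $J$ come in $\omega$-dual pairs with opposite eigenvalues. Choose one space from each pair. Their dimensions add up to $n$, and an element of $\mathfrak{sp}(2n)$ commuting with $J$ preserves each of them and is determined by its restrictions to them. So the centraliser of $J$ has dimension at most $n^2$, and $d\le1+2n+n^2$. This proves part 1.

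If $zF\in\fg$ and $F\in\cO(M)[[z]]$, then $F\in\fg$. Hence the functions $F_a(0;\cdot)$ of a basis are linearly independent, and there are points $m_1,\dots,m_d\in M$ with $\det F_a(0;m_b)\ne0$. After a change of basis over $R$, we may assume that $F_a(z;m_b)=\delta_{ab}$. Then $F=\sum_aF(z;m_a)F_a$ for every $F\in\fg$. We apply this to each coefficient of $\rho$ in $w$, as a function of $y$, and then by symmetry in the variable $y'$. The result is
$$\rho(z,w;y,y')=\rho^{ab}(z,w)\,F_a(z;y)\,F_b(w;y')\,,\qquad\rho^{ab}(z,w)=\rho(z,w;m_a,m_b)\,.$$
This gives \eqref{HrQQ}. Uniqueness follows from Lemma \ref{lem:inj} and evaluation at the points $m_a$.

\emph{Step 4: the CYBE and the residue.} Write $h_{ij}=h(z_i,z_j;y_i,y_j)=-h_{ji}$, and let $\{\,,\}_i$ be the Poisson bracket in $y_i$. Since $D_{z_j}u(z_i)$ is the Hamiltonian vector field of $h_{ij}$ in $y_i$, formula \eqref{Y} becomes
\begin{equation}\label{YCYBE}
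\cY=\{h_{12},h_{13}\}_1+\{h_{12},h_{23}\}_2+\{h_{13},h_{23}\}_3\qquad\text{at }y_i=u(z_i)\,.
\end{equation}
Clear the denominators, apply Lemma \ref{lem:inj}, and evaluate at the points $(m_a,m_b,m_c)$. This shows that $\cY=0$ is equivalent to \eqref{CYBE}, and completes part 2.

By \eqref{jet}, the function $C(y,y')=\rho(z,z;y,y')$ vanishes together with its first derivatives on the diagonal $y=y'$, and its Hessian in $y$ there is $g$. Differentiating $\partial_yC=0$ along the diagonal gives $\partial_y\partial_{y'}C=-g$ there. This is \eqref{residue}. For $F\in\fg$, let $C'$ be the derivative of $C$ along $X_F$ acting on both variables. As $X_F$ preserves $g$, the function $C'(\cdot\,,y')$ has zero $2$-jet at $y'$. It belongs to $\fg$, so it vanishes. Hence $C$ is invariant, and part 3 is proved.

\emph{Step 5: the converse.} Suppose that $C^{ab}F_aF_b=0$. Since $C^{ab}$ is symmetric, also $C^{ab}F_b\,dF_a=0$. Therefore the numerators of
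$$\Ham=r^{ab}(z,w)Q_a(z)Q_b(w)\qquad\text{and}\qquad D_wu(z):=r^{ab}(z,w)Q_b(w)X_{F_a}(z;u(z))$$
vanish at $w=z$, and both expressions are power series. They satisfy \eqref{Hamilton} by the chain rule, and $\cY=0$ by \eqref{YCYBE} and \eqref{CYBE}. Finally, $\Lambda(z;y,v)$ is the coefficient of $\eps^2$ in $\rho(z,z+\eps;y,y+\eps v)$. It is quadratic in $v$, with Hessian $-C^{ab}dF_a\otimes dF_b$. \qed

\begin{proof}[Proof of Corollary \ref{cor:several}]
Let $s\ne t$. By \eqref{Hamilton}, $\Ham^{st}(z,w)$ is unchanged by variations which fix $u^s(z)$ and $u^t(w)$. As in Proposition \ref{prp:twopoint}, it therefore equals $h(z,w;u^s(z),u^t(w))$ for some $h\in\cO(M^s\times M^t)[[z,w]]$. The closure relation for the labels $(s,s,t)$ gives \eqref{coalesce}, with $X=D^t_wu^s(z)=(\partial_yh)^\sharp$ and $Y=D^s_zu^t(w)$. Evaluate it on $u^s(\zeta)=y+(\zeta-z)b$ and $u^t(\zeta)=y'$. The part which is quadratic in $b$ is again \eqref{Killing}. So the coefficients of $h$ lie in $\fg^s$ as functions of $y$, and by symmetry in $\fg^t$ as functions of $y'$. The expansion of Step 3 and the first paragraph of Step 4 now apply, with Lemma \ref{lem:inj} used for each arc separately.
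\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}\label{app:curve}

Let $d=\dim\fa$ and $\fl=\pi(\fg)$. This is an $R$-lattice in $\fa$ which is closed under the bracket. Let $I_a$ be a basis of $\fl$. The tensor $\bar C=(\pi\otimes\pi)C$ is invariant and non-zero, so its matrix $\bar C^{ab}$, which has entries in $R$, is invertible over $K$. Expand
$$\bar r=\sum_{k\ge0}\sum_bn_{k,b}(z)\otimes w^kI_b\,,\qquad n_{k,b}\equiv-z^{-k-1}\,\bar C^{ab}I_a\pmod{\fl}\,,$$
and let $\fn\subset\fa$ be the complex linear span of the $n_{k,b}$.

\emph{Step 1: the subalgebra $\fn$.} Multiplication by $\bar C$ on $K^d/R^d$ is surjective and has a finite-dimensional kernel. Hence
\begin{equation}\label{complement}
\fn+\fl=\fa\,,\qquad\dim_\C(\fn\cap z^{-j}\fl)=dj+\dim_\C(\fn\cap\fl)<\infty\quad(j\ge0)\,.
\end{equation}
By \eqref{CYBE}, all the coefficients of $(z_3-z_2)[\bar r_{12},\bar r_{13}]$, as a series in $z_2,z_3$, have their first tensor factor in $\fn$. Multiplication by $z_3-z_2$ is injective on $(\fa/\fn)[[z_2,z_3]]$, so the same is true of $[\bar r_{12},\bar r_{13}]$. This means that $[\fn,\fn]\subset\fn$.

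\emph{Step 2: the ring of multipliers.} Let $B=\{f\in K:f\fn\subset\fn\}$. We claim that $B$ contains elements with a pole of every sufficiently large order.

By \cite{For}, the algebra of $d\times d$ matrices has a central polynomial: a noncommutative polynomial with rational coefficients and no constant term, whose values are scalar matrices and are not all zero. In characteristic zero it can be taken multilinear. By Burnside's theorem, the products of operators $\ad x$, with $x\in\fl$, span $\operatorname{End}_K\fa$. Substituting suitable products into the central polynomial, we get a $K$-multilinear map $P:\fa^N\to K$, not identically zero, such that $P(x_1,\dots,x_N)\cdot{\rm id}$ is a fixed $\mathbb Q$-linear combination of products of the $\ad x_i$. It follows that $P(\fn^N)\subset B$ and $P(\fl^N)\subset R$.

Choose $x_i\in\fl$ with $P(x_1,\dots,x_N)\ne0$, and let $\nu$ be the order of this series. For any integers $m_i>\nu$, \eqref{complement} provides $n_i\in\fn$ with $n_i\equiv z^{-m_i}x_i$ modulo $\fl$. Then $P(n_1,\dots,n_N)\in B$ has order exactly $\nu-\sum_im_i$. This proves the claim.

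Next, $B\cap zR=0$. Indeed, if $f\neq0$ belonged to it and $0\ne n\in\fn$, the elements $f^kn$ for large $k$ would be infinitely many independent elements of $\fn\cap\fl$. So $B\cap R=\C$.

Fix $f\in B$ with a pole of order $m>0$. Reduction of leading terms shows that $B$ is a free $\C[f]$-module of rank $m$. Its fraction field is thus the function field of a smooth projective curve $\Sigma$. The valuation of $K$ defines a point $\infty\in\Sigma$, and the completed local field at this point is $K$ because $B$ contains elements of consecutive orders. The function $f$ has degree $m$, so $\infty$ is its only pole. The integral closure $\tilde B$ of $B$ is therefore the ring of functions regular away from $\infty$.

\emph{Step 3: the genus.} Let $n\in\fn\cap z^{-j}\fl$ with $j>m$. By \eqref{complement} there is $n'\in\fn\cap z^{m-j}\fl$ with $f^{-1}n-n'\in\fl$, and then $n-fn'\in\fn\cap z^{-m}\fl$. By induction on $j$, $\fn$ is a finitely generated $B$-module. Its rank is at most $d$, by the dimension count in \eqref{complement}. It spans $\fa$ over $K$, so its rank is exactly $d$. Hence $\fa_\Sigma=\C(\Sigma)\,\fn$ is a Lie algebra over $\C(\Sigma)$ with $\fa_\Sigma\otimes K=\fa$.

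The module $\tilde B\fn$ on $\Sigma\setminus\{\infty\}$ and the lattice $\fl$ at $\infty$ define a vector bundle $\mathcal E$ of rank $d$, whose sheaf of sections is closed under the bracket. The Killing form gives a morphism $\mathcal E\to\mathcal E^*$ which is generically invertible, so $\deg\mathcal E\le0$. Moreover $H^1(\Sigma,\mathcal E)=\fa/(\tilde B\fn+\fl)=0$. The Riemann-Roch theorem gives
$$0\le\dim H^0(\Sigma,\mathcal E)=\deg\mathcal E+d\,\big(1-\operatorname{genus}\Sigma\big)\,,$$
so the genus is at most one.

\emph{Step 4: rationality.} The tensor $S=(f(z)-f(w))\,\bar r(z,w)$ has components in $(zw)^{-m}\,\C[[z,w]]$. As a Laurent series in $w$, its coefficients lie in $\fn$, because $f\fn\subset\fn$. So they lie in the finite-dimensional space $\fn\cap z^{-m}\fl$. Since $S$ is symmetric under the exchange of the two factors and of $z$ and $w$, we get $S\in\fn\otimes_\C\fn$. Thus $\bar r=S/(f(z)-f(w))$ is rational, which proves part 1.

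The algebra $\fa_\Sigma$ splits over a finite extension of $\C(\Sigma)$. Over a small disc around a generic point, it can therefore be identified with a fixed complex simple Lie algebra. There $\bar r$ is a meromorphic solution of \eqref{CYBE}. It is a nondegenerate tensor at generic points, because its residue on the diagonal is nondegenerate. By \cite{BD2}, such a solution is locally equivalent, through a change of coordinate and a holomorphic gauge transformation, to one which depends on the difference of the variables only. By \cite{BD1}, a nondegenerate solution of the latter kind is equivalent to a rational, trigonometric or elliptic one. This proves part 2.

\emph{Step 5: the case $\fg_K=\fa\oplus K\cdot1$.} Decomposing both tensor factors of $r$ gives \eqref{split}, where $A$ is a Laurent series in $w$ with coefficients $A_k\in\fa$. The components of \eqref{CYBE} along $\fa\otimes1\otimes1$ and $\fa\otimes\fa\otimes1$ are
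$$[A(z_1,z_2),A(z_1,z_3)]=0\,,\qquad[\bar r(z_1,z_2),A(z_1,z_3)\otimes1+1\otimes A(z_2,z_3)]=0\,.$$
So the $A_k$ commute and are symmetries of $\bar r$. Expanding $[A_k(z)\otimes1,\bar r]=-[1\otimes A_k(w),\bar r]$ in $w$ shows that $[A_k,\fn]\subset\fn$. Thus $\ad A_k$ is a derivation of the simple Lie algebra $\fa_\Sigma$. It is inner, so $A_k\in\fa_\Sigma$. Each $\pi(W^{(k)})$ is a finite linear combination, with coefficients in $\Alg$, of elements of $\fn$ and of the $A_j$. This proves part 3. \qed

\subsection{Proof of Theorem \ref{thm:definite}}\label{app:definite}

The field $K=\R((z))$ has two orderings, according to the sign of $z$. The tensor $C_\fm$ in \eqref{hm} is definite for both of them.

\emph{The simple summands.} Let $\pi:\fg_K\to\fa$ be a simple quotient with $\pi(\fm)\ne0$. The spaces $\pi(\fh)$ and $\pi(\fm)$ are the kernel and the image of $\ad\pi(Z)$, and they are complementary. By definiteness, $(\pi\otimes\pi)C_\fm\ne0$. So the invariant tensor $\bar C=(\pi\otimes\pi)C$ is non-zero, and hence nondegenerate. The equivariant map $\fa^*\to\fg_K$ obtained by composing $\pi^*$ with $C$ becomes an isomorphism when followed by $\pi$. Its image is thus an ideal complementary to $\ker\pi$. Doing this for all such quotients, we obtain
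$$\fg_K=\fa_1\oplus\dots\oplus\fa_s\oplus\fg_0\,,$$
where $\fg_0$ is the intersection of their kernels. The spaces $\fh$ and $\fm$ split accordingly.

Let $\varphi$ be an element of the centroid of $\fa_j$, which is a finite field extension of $K$. It preserves the non-zero space $\fm\cap\fa_j$. Since $\fa_j$ is perfect, $\varphi$ is self-adjoint for the invariant form $\bar C^{-1}$, which is definite on that space. So the minimal polynomial of $\varphi$ splits in the real closure of $K$ for each of the two orderings. A proper finite extension of $K$ either contains $i$ or is generated by a root of $t^m=\pm z$ with $m\ge2$. In both cases it has a non-real embedding for at least one ordering. Hence $\varphi\in K$. So $\fa_j$ is central simple, and therefore absolutely simple.

\emph{The remaining summand.} Every simple quotient of $\fg_0$ annihilates $\fm_0=\fm\cap\fg_0$, so $\fm_0$ lies in the radical of $\fg_0$. Since $\fm_0=[Z,\fm_0]$, it lies in the nilradical $\mathfrak u$. The ideal $\mathfrak u$ is stable under $\ad Z$, so $\mathfrak u=(\mathfrak u\cap\fh)\oplus\fm_0$. An element of $\mathfrak u\cap\fh$ acts on $\fg_K/\fh$ by an operator which is both nilpotent and $g$-skew, hence zero. Such an element has the $2$-jet of a constant, so it is constant. Thus $\mathfrak u=K\cdot1\oplus\fm_0$.

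For $x\in\fm_0$ we now have $[x,\fm]\subset K\cdot1\oplus\fm_0$. So $\ad x$ induces a nilpotent operator on $\fm\cong(K\cdot1\oplus\fm)/K$. The $\fm\otimes\fm$ component of the equation expressing the invariance of $C$ says that this operator is skew for the definite form $C_\fm$. It therefore vanishes, and $[\fm_0,\fm_0]\subset K\cdot1$. Finally, $\fh_0=\fh\cap\fg_0$ acts on $\fm_0$ by skew operators, and only the constants act trivially. \qed

\end{document}
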